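\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emp}{\varepsilon}
\newcommand{\rev}[1]{\widetilde{#1}}
\DeclareMathOperator{\nc}{N}
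\DeclareMathOperator{\FSym}{FSym}

\title{A Polynomial Gap and a Dense Hierarchy for the\\
Nondeterministic Communication Complexity\\ of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many certificate bits two players need in order to accept a word of a fixed regular language when its letters are distributed between them. We characterize the regular languages for which this number is sublinear. The criterion is an inequality in the ordered syntactic monoid that involves one group for each idempotent. It comes with a polynomial gap: the complexity is either $\Theta(n)$ or $O(n^{1-\epsilon})$ for some $\epsilon>0$ depending on the language.

Below the gap we find a dense hierarchy. For every rational $\alpha\in(0,\frac12)$ some regular language has complexity $n^{\alpha}$ up to polylogarithmic factors. A real number in this interval occurs as an exponent exactly when it is limit computable. Hence the classification into finitely many growth rates asked for by Ada does not exist, in contrast with the deterministic and randomized models.
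\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the nondeterministic communication complexity of regular languages. Alice holds the odd positions of a word and Bob the even ones, and any position may be empty. Both are shown the same certificate and check it against their own letters. For a language $L$ we write $\nc(L)(n)$ for the number of certificate bits needed when each player has $n$ positions. Which growth rates can $\nc(L)$ have? Which languages require certificates about as long as the input? Can this be read off the syntactic monoid?

For most other two-party models these questions were answered by Tesson and Th\'erien~\cite{TT05}. They proved that the deterministic complexity of a regular language is constant, logarithmic or linear, and gave similar classifications for simultaneous, randomized and modular counting protocols. Ada~\cite[\S\,1.4]{Ada08} posed the nondeterministic case as follows: find functions $f_1,\dots,f_k$ such that every regular language has complexity $\Theta(f_i)$ for some $i$, and characterize each class. His thesis contains the following partial answers.
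\begin{itemize}
\item \emph{Constant complexity}: commutative regular languages have complexity $O(1)$, and all others have complexity $\Omega(\log n)$.
\item \emph{Logarithmic upper bounds}: $O(\log n)$ bits suffice for the class $\mathrm{Pol}(\mathrm{Com})$ of finite unions of products $L_0a_1L_1\cdots a_kL_k$ with commutative regular $L_i$.
\item \emph{Linear lower bounds}: several conditions on the ordered syntactic monoid imply complexity $\Omega(n)$.
\end{itemize}
We characterize the linear class, and we show that no finite list $f_1,\dots,f_k$ exists.

\subsection{Our contribution}

\paragraph{$o(n)$-Characterization Theorem}
(Theorem~\ref{T main}) Let $L$ be a regular language with ordered syntactic morphism $\eta:\Sigma^*\to M$. To each idempotent $e\in M$ we attach a group $G_e$, in which both players can evaluate their own letters. A word is \emph{$e$-balanced} if its letters can be distributed so that the two values agree. We prove the equivalence of:
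\begin{enumerate}
\item $\nc(L)\in O(n^{1-\epsilon})$ for some $\epsilon>0$.
\item $\nc(L)\in o(n)$.
\item $e\le e\,\eta(z)\,e$ for every idempotent $e$ and every $e$-balanced word $z$.
\end{enumerate}
When these statements fail, $\nc(L)\in\Theta(n)$. So rates such as $n/\log n$ do not occur.

\paragraph{Intermediate Exponents}
(Corollary~\ref{C exponents}) Let $0<\alpha<\frac12$.
\begin{enumerate}
\item If $\alpha$ is rational, then some regular language $L$ satisfies $n^\alpha/(\log n)^{O(1)}\le \nc(L)(n)\le O(n^\alpha\log n)$.
\item Some regular language $L$ satisfies $\nc(L)(n)=n^{\alpha+o(1)}$ if and only if $\alpha$ is the limit of a computable sequence of rationals.
\end{enumerate}
We do not determine whether exponents strictly between $\frac12$ and $1$ occur.

\paragraph{The Swap Argument}
Our lower bounds resemble the argument by which G\"oller and Manuel~\cite{GM26a} separate constant from logarithmic circuit size. They place the factors that violate an identity among many copies of an idempotent. By the pigeonhole principle a small circuit treats some of the available positions alike. Letters can then be swapped there unnoticed, which is a contradiction.

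We prove an analogous statement for rectangles (Lemma~\ref{L swap}). Among many idempotent slots, a large rectangle has one in which a player can swap his or her letters for others unnoticed. The new feature is that such swaps can be chained, with the players taking turns. Chains of swaps generate the group $G_e$, and they give the lower bounds in both of our results. The converse direction also has a parallel in~\cite{GM26a}, where conjugates of an idempotent word are inserted between letters in order to rearrange them. We insert idempotent words that are split between the players (Lemma~\ref{L circulation}).

\subsection{Related work}

\paragraph{Classifications of Regular Languages}
The algebraic approach to communication complexity was developed in~\cite{RTT98,TT05}. Ada~\cite{Ada08} conjectured that $\mathrm{Pol}(\mathrm{Com})$ is the boundary between logarithmic and linear nondeterministic complexity; see~\cite{BCCGMV26} for a recent mention. Our intermediate languages rule out any such dichotomy. For unbounded fan-in circuit size, G\"oller and Manuel extended~\cite{GM26a} to a trichotomy~\cite{GM26b}. Neither of their papers treats nondeterministic communication.

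\paragraph{Rectangle Bounds}
The shortest nontrivial chain of swaps corresponds to unique disjointness, whose linear lower bound goes back to Razborov~\cite{Raz92} and has a short counting proof by Kaibel and Weltge~\cite{KW15}. Lemma~\ref{L swap} handles chains of any length, and families of chains.

\paragraph{Tools from Algebra}
We use factorization forests~\cite{Sim90} in the way Pin and Weil~\cite{PW97} do for polynomial closure, which is described by inequalities of the same shape as ours. The alternative between a potential and a combination of cycles in \S\,\ref{S cert} is in the spirit of Kosaraju and Sullivan~\cite{KS88}. The intermediate languages rely on the embedding theorem of Birget, Ol'shanskii, Rips and Sapir~\cite{BORS02}. Encoding a group by short relations among involutions is reminiscent of Slofstra's work on solution groups~\cite{Slo20}, whose results we do not use.

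\subsection{Organization of this paper}
\S\,\ref{S prelim} fixes notation and states the results we cite. \S\,\ref{S swap} proves the swap lemma. \S\,\ref{S sublinear} contains the characterization and the gap, and \S\,\ref{S inter} constructs the intermediate languages. These two sections are independent of each other. \S\,\ref{S conclusion} lists what remains open.

\section{Preliminaries}\label{S prelim}

Logarithms are binary, and $[i,j]=\{i,\dots,j\}$. Lower bounds written with $\Omega$ hold for all large $n$.

\subsection{Words and Monoids}
The empty word is $\emp$, and $\rev{w}$ is the reversal of $w$. A word is a \emph{shuffle} of $u$ and $v$ if its positions can be split into two sets that spell $u$ and $v$.

Let $\eta:\Sigma^*\to M$ be the syntactic morphism of a regular language $L$. We write $s\le t$ if $psq\in\eta(L)$ implies $ptq\in\eta(L)$ for all $p,q\in M$. This order is compatible with multiplication.

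A letter has \emph{height} $0$. A word has height at most $h+1$ if it is a concatenation of words of height at most $h$, called its \emph{children}, such that either there are at most two children or all children have the same idempotent image under $\eta$.

\begin{theorem}[Simon~\cite{Sim90}]\label{T Simon}
Every non-empty word has height at most $9|M|$.
\end{theorem}

\subsection{Nondeterministic Communication Complexity}
An \emph{input of length $n$} is a pair of tuples $x,y\in(\Sigma\cup\{\emp\})^n$, held by Alice and Bob respectively. Its word is
\[
x\otimes y=x_1y_1x_2y_2\cdots x_ny_n\in\Sigma^*,
\]
and it is a \emph{$Y$-input} if this word lies in the language $Y$. Concatenating inputs concatenates their words. A \emph{rectangle} is the product of a set of Alice's tuples and a set of Bob's tuples.

\begin{definition}
Let $Y,K\subseteq\Sigma^*$ be disjoint. Then $\nc(Y,K)(n)$ is the logarithm of the least positive number of rectangles that contain no $K$-input and together cover all $Y$-inputs of length $n$. We put $\nc(L)=\nc(L,\Sigma^*\setminus L)$.
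\end{definition}

This is the model of~\cite{TT05,Ada08}. These functions are in $O(n)$, and padding with $\emp$ shows that they are non-decreasing. We describe covers by \emph{certificates}, that is, bit strings which each player checks separately. The inputs on which both accept a given certificate form a rectangle.

\subsection{Groups}
We call $g$ an \emph{involution} if $g^2=1$, allowing $g=1$. The group of finitely supported permutations of a set $U$ is $\FSym(U)$.

We use two standard facts about an amalgamated product $A*_{A\cap P}P$, see~\cite[Ch.~I]{Ser80}. The factors embed in it, and a non-empty product of elements taken alternately from $A\setminus P$ and $P\setminus A$ is nontrivial. Moreover, joining the cosets $gA$ and $gP$ for every $g$ yields a tree, the \emph{Bass--Serre tree}.

\begin{theorem}[{\cite[Theorem~1.1]{BORS02}}]\label{T BORS}
A finitely generated group with word problem in $\mathbf{NP}$ is a subgroup of a finitely presented group with a polynomial isoperimetric function.
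\end{theorem}

In any finite presentation of the larger group, a word of length $m$ with value $1$ can therefore be erased by $m^{O(1)}$ insertions and deletions of relators, their inverses, and pairs of mutually inverse letters.

\section{Rectangles \& Swaps}\label{S swap}

Let $Y$ be a submonoid of $\Sigma^*$. The bipartite graph $\calG_\ell(Y)$ has Alice's tuples of length $\ell$ on the left, Bob's on the right, and the $Y$-inputs as edges. A \emph{tour of length $T$} is a sequence of edges indexed by $\bbZ/T\bbZ$ in which consecutive edges share a vertex. Thus at each step at most one player swaps his or her tuple. A tour can be lengthened by repeating an edge.

\begin{lemma}[Swap Lemma]\label{L swap}
Let $K$ be disjoint from $Y$ with $YKY\subseteq K$. Let $V,J$ be finite non-empty sets. For each $(v,j)\in V\times J$ fix a tour of length $T$ in $\calG_\ell(Y)$ whose edge number $0$ depends only on $v$. Say that a rectangle \emph{saturates} $v$ if it contains the whole tour $(v,j)$ for more than $\frac34|J|$ values of $j$. If every rectangle without $K$-inputs saturates at most $\rho|V|$ elements, then for all $m\ge1$
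\[
\nc(Y,K)(m\ell)\ \ge\ \min\Bigl\{\frac{m}{8T},\ \log\frac1\rho-1\Bigr\},
\]
where the second term is infinite for $\rho=0$.
\end{lemma}

\begin{proof}
Let $c=\nc(Y,K)(m\ell)$ and assume $c\le m/(8T)$. Put $Z=V\times J\times\bbZ/T\bbZ$. Each $z\in Z$ names an edge, and $z\pm1$ denotes a step along its tour. A point of $Z^m$ names a concatenation of $m$ edges, which is a $Y$-input with $m$ \emph{slots}. Some rectangle $\calR$ without $K$-inputs contains at least $2^{-c}|Z|^m$ of these points. Let $U_0$ be the set of all points it contains.

For $s\in[1,m]$ let $U_s$ be the union of $U_{s-1}$ and its shift by $+1$ in slot $s$. Since $|U_m|\le2^c|U_0|$, the pigeonhole principle gives a slot $s$ with
\begin{equation}\label{E growth}
|U_s|-|U_{s-1}|\le(2^{c/m}-1)\,|U_{s-1}|\le\frac{|U_{s-1}|}{8T}.
\end{equation}
For an assignment $\kappa$ to the other slots let $F_\kappa=\{z\in Z:(\kappa,z)\in U_{s-1}\}$. Slot $s$ has not been shifted yet, so membership in $F_\kappa$ depends only on the edge named by $z$. Let $\calR_\kappa$ be the smallest rectangle containing the edges named in $F_\kappa$.

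We claim that $\calR_\kappa$ has no $K$-input. Let $z,z'\in F_\kappa$. There are $p,p'\in U_0$ with $p_s=z$, $p'_s=z'$ and $p_i,p'_i\in\{\kappa_i,\kappa_i-1\}$ for $i\ne s$. Combine Alice's side of $p$ with Bob's side of $p'$. The result lies in $\calR$. In each slot $i\neq s$ it is an edge, because the edges $p_i$ and $p'_i$ share a vertex. As $YKY\subseteq K$, slot $s$ does not hold a $K$-input. This proves the claim.

Call $(\kappa,v,j)$ \emph{full} if $F_\kappa$ contains all $T$ elements $(v,j,\cdot)$, and \emph{partial} if it contains some but not all. Let $n_f$ and $n_p$ count these triples. Every partial triple contributes its own point to $U_s\setminus U_{s-1}$, so $n_p\le|U_{s-1}|/(8T)$ by~\eqref{E growth}.

If $(\kappa,v,j)$ is full, then every $(\kappa,v,j')$ is full or partial, since these tours share edge number $0$. Unless $\calR_\kappa$ saturates $v$, at least a quarter of them are then partial. Hence $n_f\le3n_p+\rho|V||J||Z|^{m-1}$, and
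\[
|U_{s-1}|\le T(n_f+n_p)\le\tfrac12|U_{s-1}|+\rho|Z|^m .
\]
Since $|U_{s-1}|\ge2^{-c}|Z|^m$, we get $2^{-c}\le2\rho$.
\end{proof}

\section{The Regular Languages of Sublinear Complexity}\label{S sublinear}

Throughout this section $L$ is regular with syntactic morphism $\eta:\Sigma^*\to M$, and constants may depend on $L$. We define the groups $G_e$ in \S\,\ref{S group} and state the theorem in \S\,\ref{S theorem}. Its two nontrivial implications occupy \S\,\ref{S lower} and \S\,\ref{S cert}.

\subsection{The Group of an Idempotent}\label{S group}

Let $e\in M$ be idempotent. Let $Y_e$ be the submonoid $\eta^{-1}(e)\cup\{\emp\}$, and let $B_e$ be the set of letters that occur in its words.

\begin{definition}
The bipartite graph $\calW_e$ has a left and a right copy of $B_e^*$ as vertices. A left word and a right word are adjacent if one of their shuffles lies in $Y_e$. Let $G_e$ be the set of connected components. We write $\alpha(u)$ for the component of the left word $u$ and $\beta(v)$ for that of the right word $v$. A word is \emph{$e$-balanced} if it is a shuffle of some $u,v\in B_e^*$ with $\alpha(u)=\beta(v)$.
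\end{definition}

\begin{lemma}\label{L group}
The set $G_e$ has a group structure for which $\alpha$ and $\beta$ are morphisms. For each $g\in G_e$ some word of $\eta^{-1}(e)$ is a shuffle of words $u,v$ with $\alpha(u)=\beta(v)=g$.
\end{lemma}

\begin{proof}
Every word over $B_e$ is a scattered subword of a word in $Y_e$, so no vertex is isolated. The concatenation of two edges is an edge. A walk can thus be multiplied, on either side, by a walk that goes back and forth along one edge. Hence connectivity is a congruence on the left words, and $G_e$ is the quotient monoid. Concatenating edges also shows that $\beta$ is a morphism.

Let $uv\in Y_e$. Both copies of $uv$ are adjacent to a copy of $\emp$, so $\alpha(uv)=\beta(uv)=1$. The word $uvuv\in Y_e$ is a shuffle of $vu$ and $uv$, so $\alpha(vu)=1$ as well. Thus $\alpha$ maps every prefix of a word in $Y_e$ to an invertible element. It then does so for every letter of $B_e$, and $G_e$ is a group.

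For the last statement, take an edge in the component $g$ and append a word of $\eta^{-1}(e)$ to its left end.
\end{proof}

\subsection{$o(n)$ Characterization Theorem}\label{S theorem}

\begin{theorem}[$o(n)$ Characterization]\label{T main}
For a regular language $L$ the following are equivalent:
\begin{enumerate}
\item $\nc(L)\in O(n^{1-\epsilon})$ for $\epsilon=1/(9|M|+2)$.
\item $\nc(L)\in o(n)$.
\item $e\le e\,\eta(z)\,e$ for every idempotent $e\in M$ and every $e$-balanced word $z$.
\end{enumerate}
If they fail, then $\nc(L)\in\Theta(n)$.
\end{theorem}

\begin{example}
Let $L=(ab)^*$ and $e=\eta(ab)$. By the proof of Lemma~\ref{L group} we have $\alpha(ba)=1=\beta(\emp)$, so $ba$ is $e$-balanced. Now $e\,\eta(ba)\,e$ is the zero of $M$ and $e\not\le0$. Hence $\nc(L)\in\Theta(n)$. For the complement of $L$ the order is reversed and Point (3) holds.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T main}]
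\noindent$(1)\Longrightarrow(2)$\quad Immediate.

\noindent$(2)\Longrightarrow(3)$\quad By Proposition~\ref{P linear}, which also gives the last statement.

\noindent$(3)\Longrightarrow(1)$\quad For a non-empty word of $L$, the certificate names its image $s\in\eta(L)$ and appends the certificate of Proposition~\ref{P height} for $h=9|M|$, which exists by Theorem~\ref{T Simon}. Any word with image $\ge s$ lies in $L$. The empty word needs at most one further rectangle.
\end{proof}

\subsection{From Algebra to Lower Bounds}\label{S lower}

\begin{proposition}\label{P linear}
If $e\not\le e\,\eta(z)\,e$ for an idempotent $e$ and an $e$-balanced word $z$, then $\nc(L)\in\Omega(n)$.
\end{proposition}

\begin{proof}
Let $K=\{w:e\,\eta(w)\,e=e\,\eta(z)\,e\}$, so that $Y_eKY_e\subseteq K$. By assumption there are words $w_0,w_1$, with images in $Me$ and $eM$ respectively, such that $w_0Y_ew_1\subseteq L$ and $w_0Kw_1\cap L=\emptyset$. Therefore $\nc(Y_e,K)(n)\le\nc(L)(n+|w_0w_1|)$.

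The word $z$ is a shuffle of words $u,v$ that are connected in $\calW_e$. We lift this connection to inputs. A \emph{placed word} is a word over $B_e$ whose letters carry increasing rational positions. Join a left and a right placed word if their positions are disjoint and their letters, read by increasing position, form a word of $Y_e$. As the rationals are dense, any shuffle witnessing an edge of $\calW_e$ can be realized at any placement of either end.

Two edges that realize the same shuffle are connected. Indeed, move the letters one at a time without changing their order, first far to the right and then to their targets. Each step changes only one end of the edge. Consequently all placements of a word on a given side are connected, and walks in $\calW_e$ lift.

Place $u$ and $v$ so that together they spell $z$, and join them by a walk. It uses finitely many positions, which we renumber as $1,\dots,\ell$. We obtain a walk in $\calG_\ell(Y_e)$ from some $x$ to some $y$ with $x\otimes y=z\in K$. Following it forth and back gives a tour, of length $T$ say, that lies in no rectangle without $K$-inputs. Lemma~\ref{L swap} with $|V|=|J|=1$ and $\rho=0$ yields $\nc(Y_e,K)(m\ell)\ge m/(8T)$ for all $m$.
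\end{proof}

\subsection{From Algebra to Certificates}\label{S cert}

We now assume Point (3) of Theorem~\ref{T main}. The main step is to check $p$ inputs of length $r$ together at cost $O(p+r)$ instead of $O(pr)$.

\begin{proposition}\label{P joint}
Let $e\in M$ be idempotent and $p,r\ge1$. There are certificates of length $O(p+r)$ for sequences of $p$ inputs of length $r$, with words $z_1,\dots,z_p$, such that:
\begin{enumerate}
\item if all $z_i$ lie in $Y_e$, then some certificate is accepted;
\item if a certificate is accepted, then $e\le e\,\eta(z_1)\,e\cdots e\,\eta(z_p)\,e$.
\end{enumerate}
\end{proposition}

We first explain how this gives the upper bound.

\begin{proposition}\label{P height}
Let $h\ge0$ and $s\in M$. There are certificates of length $O(n^{1-1/(h+2)})$ such that every input whose word has image $s$ and height at most $h$ is accepted, and the word of every accepted input has image $\ge s$.
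\end{proposition}

\begin{proof}
For $h=0$ name the only letter and its position. Assume the claim for $h$, put $\epsilon=1/(h+2)$, and consider a word of height at most $h+1$. Partition the $2n$ positions into intervals, one for each child. After padding, each interval is an input in its own right. If there are at most two children, name their intervals and images and certify them inductively.

Otherwise all children have the idempotent image $e=s$. Let $r=\lceil n^{1/(1+\epsilon)}\rceil$. Select the first child, the last child, and each child whose interval contains a multiple of $r$. Name these $O(n/r)$ intervals and certify inductively that each has image $\ge e$. By concavity of $t\mapsto t^{1-\epsilon}$ this costs
\[
O\bigl((n/r)\log n+(n/r)^\epsilon n^{1-\epsilon}\bigr)=O(n/r^\epsilon).
\]
The gaps between consecutive selected children have fewer than $r$ positions and spell words of $Y_e$. Certify them by Proposition~\ref{P joint}, at cost $O(n/r+r)$.

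If an input with gap words $z_1,\dots,z_p$ is accepted, its image is at least $e\,\eta(z_1)\,e\cdots e\,\eta(z_p)\,e\ge e$. The total cost is $O(n^{1/(1+\epsilon)})=O(n^{1-1/(h+3)})$.
\end{proof}

Fix $e$ and $r$. Let $F=eMe$, a monoid with identity $e$. We define a finite labelled digraph $\calD$. Its vertex set $V\subseteq G_e$ consists of the elements $\alpha(u)$ and $\beta(u)$ with $|u|\le r$, so $|V|\le2^{O(r)}$. Each input of length $r$ over $B_e$, in which Alice's letters spell $u$, Bob's spell $v$ and the whole word is $z$, gives an arc
\[
\alpha(u)\longrightarrow\beta(v)\qquad\text{with label }e\,\eta(z)\,e\in F.
\]
A multiset of arcs is a \emph{circulation} if it is a union of closed walks.

\begin{lemma}\label{L circulation}
If the arcs of a circulation are listed in any order, the product of their labels is $\ge e$.
\end{lemma}

\begin{proof}
Let the arcs be $g_i\to h_i$ with labels $\zeta_i$, for $i\in[1,t]$, and put $d_i=g_ih_i^{-1}$. Along a closed walk the $d_i$ telescope to $1$, so their product in some order is $1$. The identity $dd'=(dd'd^{-1})d$ exchanges neighbouring factors at the price of a conjugation. Hence there are $c_i\in G_e$ with $\prod_{i=1}^tc_id_ic_i^{-1}=1$ in the given order.

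Take a shuffle that gives the $i$-th arc. By Lemma~\ref{L group} we can put before it a word of $\eta^{-1}(e)$ split so that both players have value $c_i$, and after it one in which both have value $h_i^{-1}c_i^{-1}$. The resulting word has image $\zeta_i$. Alice's value is $c_id_ic_i^{-1}$ and Bob's is $1$. The concatenation of these $t$ words is $e$-balanced and has image $\zeta_1\cdots\zeta_t$. Now apply Point (3).
\end{proof}

It would be too expensive to verify that the $p$ given arcs form a circulation. We verify only enough to construct some circulation with the same product of labels. The following observation lets us compare many large integers at once.

\begin{lemma}\label{L moments}
Let $b,C\in\bbN$, and let $\delta_1,\dots,\delta_p$ be multiples of $C+1$ with $\sum_ii^j\delta_i=0$ for all $j\in[0,2b]$. If $\delta_i\ge-C$ for all but at most $b$ indices, then all $\delta_i$ are zero.
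\end{lemma}

\begin{proof}
Let $I$ be the set of exceptional indices. Outside $I$ we have $\delta_i\ge0$ by divisibility. Also $\sum_if(i)\delta_i=0$ for every polynomial $f$ of degree at most $2b$. Taking $f(t)=\prod_{i\in I}(t-i)^2$ gives $\delta_i=0$ outside $I$. Interpolation on $I$ gives the rest.
\end{proof}

\subsubsection{Proof of Proposition~\ref{P joint}}

Put $b=(|F|+1)^{|F|}$ and $C=b|F|$. For $Z\subseteq F$ let $\calD_Z$ be the digraph on $V$ formed by the arcs with label in $Z$. The \emph{count} of a walk in $\calD_Z$, or of a word over $Z$, is the vector in $\bbN^Z$ that records how often each label occurs. Let $\Lambda_Z$ be the group and $\mathrm{Cone}_Z$ the real convex cone generated by the counts of the simple cycles of $\calD_Z$.

\paragraph{Functions on $V$.} For each $Z\subseteq F$ we define the following.
\begin{enumerate}[label=(\alph*)]
\item The function $\rho_Z:V\to[1,|V|]$ numbers the strongly connected components of $\calD_Z$ in topological order. It does not decrease along arcs of $\calD_Z$.

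\item Let $Z\neq\emptyset$, and let $\pi\in[1,b]^Z$ lie outside the interior of $\mathrm{Cone}_Z$. By separation there is a non-zero $\psi\in\bbR^Z$ with $\psi\cdot\pi\ge0$ that is non-positive on the cone. It has a positive entry, and we scale it so that its largest entry is $1$. Then $\psi\cdot\pi\ge0$ forces all entries to be at least $-C$.

Give an arc with label $\zeta$ the weight $\psi_\zeta$. No cycle of $\calD_Z$ has positive weight. Let $\rho_{Z,\pi}(g)\in[0,|V|]$ be the integer part of the largest weight of a possibly empty walk in $\calD_Z$ ending in $g$. Every arc $g\to h$ with label $\zeta\in Z$ satisfies
\begin{equation}\label{E potential}
\rho_{Z,\pi}(h)-\rho_{Z,\pi}(g)\ \ge\ \lfloor\psi_\zeta\rfloor\ \ge\ -C .
\end{equation}

\item Choose a root in each strongly connected component of $\calD_Z$. Let $\theta_Z(g)\in[0,|V|]^Z$ be the count of a simple path to $g$ from the root of its component. If $g$ and $h$ lie in one component, then
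\begin{equation}\label{E lattice}
\text{every walk from $g$ to $h$ has count }\equiv\theta_Z(h)-\theta_Z(g)\pmod{\Lambda_Z}.
\end{equation}
To see this, close both routes from the root to $h$ by the same return path.
\end{enumerate}

\paragraph{The certificate.}
Both players check that their letters lie in $B_e$. The $i$-th input then gives an arc $g_i\to h_i$ with some label $\zeta_i$, where Alice knows $g_i$ and Bob knows $h_i$. For each function $\rho$ from (a) and (b) the certificate lists
\[
\rho(g_i)\bmod(C+1)\quad(i\in[1,p])\qquad\text{and}\qquad\sum_ii^j\rho(g_i)\quad(j\in[0,2b]).
\]
For each $Z$ it also lists $\sum_i\theta_Z(g_i)$. Alice checks these values, and Bob checks them with $h_i$ in place of $g_i$. There are $O(1)$ functions, so the length is $O(p+r)$. If all $z_i$ lie in $Y_e$, then $g_i=h_i$ for all $i$. This proves Point (1).

For Point (2) assume that both players accept. We must show $\zeta_1\cdots\zeta_p\ge e$.

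\paragraph{Frequent labels.}
Start with $Z=F$, and let $t$ denote the number of indices whose label is outside the current $Z$. As long as some label in $Z$ occurs at most $(t+1)|F|$ times, remove it. Each removal multiplies $t+1$ by at most $|F|+1$, so at the end $t\le b$. Call these $t$ indices \emph{rare}.

Apply Lemma~\ref{L moments} to $\delta_i=\rho_Z(h_i)-\rho_Z(g_i)$. It shows that $g_i$ and $h_i$ lie in one component of $\calD_Z$ for every $i$, including the rare indices. If $Z=\emptyset$, all arcs are loops and Lemma~\ref{L circulation} finishes the proof. So let $Z\ne\emptyset$.

Each $\zeta\in Z$ occurs more than $|F|$ times in some run of consecutive non-rare indices. Two of these occurrences are preceded by the same prefix product $s\in F$. So some word over $Z$ starts with $\zeta$ and fixes $s$ under right multiplication, and a shortest one has length at most $|F|$. Let $\pi$ be the sum, over $\zeta\in Z$, of the counts of these words. Then $\pi\in[1,b]^Z$. Inserting each of these words $k$ times at its place gives, for every $k\ge0$, a \emph{pumped} sequence of labels. It has the same product and the same rare labels as $\zeta_1,\dots,\zeta_p$, and its labels in $Z$ have count $\nu+k\pi$. Here $\nu$ is the count of the original non-rare labels.

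The vector $\pi$ lies in the interior of $\mathrm{Cone}_Z$. Otherwise $\rho_{Z,\pi}$ is defined, and Lemma~\ref{L moments} with~\eqref{E potential} gives $\rho_{Z,\pi}(h_i)=\rho_{Z,\pi}(g_i)$ for all $i$. But a label with $\psi_\zeta=1$ occurs, which contradicts~\eqref{E potential}.

\paragraph{Building a circulation.}
For each rare $i$ choose a return path from $h_i$ to $g_i$ in $\calD_Z$. Let $\omega$ be the total count of these paths. By~\eqref{E lattice} and the check on $\theta_Z$,
\[
\omega\equiv\sum_{i\text{ rare}}\bigl(\theta_Z(g_i)-\theta_Z(h_i)\bigr)
=\sum_{i\text{ not rare}}\bigl(\theta_Z(h_i)-\theta_Z(g_i)\bigr)\equiv\nu\pmod{\Lambda_Z}.
\]
So $\nu-\omega$ is an integer combination of the counts $\kappa_1,\dots,\kappa_m$ of the simple cycles. As $\pi$ is interior, $\pi-\lambda\sum_j\kappa_j$ lies in the cone for some rational $\lambda>0$. Hence a multiple of $\pi$ is a combination of all the $\kappa_j$ with positive integer coefficients. For a suitable $k$, the vector $\nu-\omega+k\pi$ is therefore the count of a circulation in $\calD_Z$.

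Add the rare arcs and their return paths to this circulation. The result is a circulation whose labels are, as a multiset, those of the pumped sequence. List its arcs in that order. Lemma~\ref{L circulation} gives $\zeta_1\cdots\zeta_p\ge e$.\qed

\section{Regular Languages of Intermediate Complexity}\label{S inter}

Let $D$ be a set of powers of two that contains $1$ and is decidable in polynomial time on binary inputs. Put $k(r)=2^{|D\cap[1,r]|}$, and note that $k(2r)\le2k(r)$.

\begin{theorem}\label{T inter}
There are a regular language $L$ and a constant $C$ such that for all integers $n,r\ge4$:
\begin{enumerate}
\item $\nc(L)(n)\le C\,(k(r)+n/r)\log n$;
\item $\nc(L)(n)\ge k(r)/6-1$ whenever $n\ge k(r)\,r\,(\log r)^C$.
\end{enumerate}
\end{theorem}

We construct $L$ in \S\,\ref{S rewriting} and \S\,\ref{S language}, and prove the two bounds in \S\,\ref{S inter upper} and \S\,\ref{S inter lower}.

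\begin{corollary}\label{C exponents}
Let $0<\alpha<\frac12$.
\begin{enumerate}
\item If $\alpha$ is rational, then some regular $L$ satisfies $n^\alpha/(\log n)^{O(1)}\le\nc(L)(n)\le O(n^\alpha\log n)$ for large $n$.
\item Some regular $L$ satisfies $\nc(L)(n)=n^{\alpha+o(1)}$ if and only if $\alpha$ is the limit of a computable sequence of rationals.
\end{enumerate}
In particular, regular languages have infinitely many distinct growth rates.
\end{corollary}

\begin{proof}
Let $\beta=\alpha/(1-\alpha)\in(0,1)$.

\noindent(1)\quad For $D=\{2^{\lfloor j/\beta\rfloor}:j\ge0\}$ we have $k(r)=\Theta(r^\beta)$. Take $r=\lceil n^{1-\alpha}\rceil$ for the upper bound, and $r$ smaller by a polylogarithmic factor for the lower bound.

\noindent(2)\quad The condition is necessary because the integer $2^{\nc(L)(n)}$ is computable from $n$. Conversely, take an algorithm that prints rationals converging to $\beta$. Let $\beta_i$ be the last one printed within $i$ steps, or $0$ if there is none. For $i\ge1$ put $2^i$ into $D$ exactly when $D$ has fewer than $\beta_ii$ smaller elements. This takes time polynomial in $i$, and $|D\cap[1,2^i]|/i\to\beta$. So $k(r)=r^{\beta+o(1)}$. Apply Theorem~\ref{T inter} with $r=\lceil n^{1-\alpha}\rceil$, and with $r=\lceil n^{1-\alpha-\epsilon}\rceil$ for arbitrarily small $\epsilon>0$.
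\end{proof}

\subsection{From Rewriting to Swaps}\label{S rewriting}

Let $X$ be a finite alphabet with finitely many \emph{rules} $pq\leftrightarrow p'q'$, where $p,q,p',q'\in X$. A \emph{rewriting step} applies a rule, or inserts or deletes a square $pp$. Let $\Sigma$ consist of $X$, a separator $\#$, and a new letter $d$ for each rule. Define
\[
R=\{\emp\}\cup\{pp:p\in X\}\cup\{pdq,\ p'dq':\ d\text{ is the letter of }pq\leftrightarrow p'q'\},
\qquad Y=(R\#)^*.
\]
A \emph{model} assigns to each $p\in X$ an involution $[p]$ of a group so that all rules hold. We extend it to a morphism on $\Sigma^*$ by $[d]=[p][q]$ and $[\#]=1$.

\begin{lemma}\label{L model}
If a word of $Y$ is a shuffle of $u$ and $v$, then $[u]=[v]$ in every model.
\end{lemma}

\begin{proof}
The non-empty prefixes of $pdq$ have values $[p],[q],1$, and likewise for $p'dq'$. So every prefix of a word of $Y$ evaluates to an involution, and the whole word to $1$. We show by induction that $[w]=[v]^{-1}[u]$ whenever such a prefix $w$ is a shuffle of $u$ and $v$. If the next letter $a$ goes to $u$, this is clear. If it goes to $v$, then
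$[va]^{-1}[u]=[a]^{-1}[w]=[a]^{-1}[w]^{-1}=[wa]^{-1}=[wa]$.
\end{proof}

A \emph{template} is a word $W$ over $X\cup\{\square\}$, whose positions we call \emph{cells}. It spells the word obtained by deleting the blanks $\square$. Alice's tuple $x(W)$ replaces each letter $p$ by $(p,\emp)$ and each blank by $(\emp,\emp)$. Bob's tuple $y(W)$ replaces them by $(p,\#)$ and $(\emp,\#)$. Then $(x(W),y(W))$ is a $Y$-input. A \emph{move} performs, on any number of disjoint factors at once, replacements of the forms
\[
p\,\square^j\leftrightarrow\square^jp,\qquad pp\leftrightarrow\square\square,\qquad pq\leftrightarrow p'q'\ \text{(a rule)}.
\]

\begin{lemma}\label{L moves}
\begin{enumerate}
\item If $W$ and $W'$ differ by a move, then $x(W)$ and $x(W')$ have a common neighbour in $\calG_{2|W|}(Y)$.
\item Suppose that two templates of length $m$ spell words related by at most $m$ rewriting steps through words of length at most $m$. Then they are related by $O(m^2)$ moves.
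\end{enumerate}
\end{lemma}

\begin{proof}
\noindent(1)\quad Outside the replaced factors Bob uses $y(W)$. On a factor of the first form he has $(p,\#)$ in the last cell and nothing else. On the other two he has $(\emp,\emp,\emp,\#)$ and $(d,\emp,\emp,\#)$ respectively. Against either of Alice's tuples, each factor spells a word of $R\#$.

\noindent(2)\quad Any arrangement of a word can be changed into any other with $2m$ moves, by pushing its letters to the left end and out again. So each rewriting step costs $O(m)$ moves.
\end{proof}

\subsection{The Language}\label{S language}

In our model the players' words will describe configurations of lamps. A forbidden word makes the two configurations differ at one \emph{marked} lamp, and allows further differences along a subsequent walk. We arrange that a walk of length $r$ can reach only about $k(r)$ lamps that help to conceal the marked one. The same lamps will have names of polylogarithmic length, which keeps our tours short.

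\paragraph{A sparse subgroup.}
Let $\mathrm{Aff}$ be the group of maps $t\mapsto\pm2^it+t_0$ of $\bbZ[\frac12]$. Let $H$ be the semidirect product of the group of finitely supported functions $\bbZ[\frac12]\to\bbF_2$ with $\mathrm{Aff}$. It is generated by
\[
\sigma_0:t\mapsto-t,\qquad\sigma_1:t\mapsto1-t,\qquad\delta:t\mapsto2t,
\]
and the indicator function $\tau$ of $\{0\}$. Let $S=\langle\sigma_0,\sigma_1,\tau\rangle$, and let $S_r$ be the set of products of at most $r$ of these three involutions. Let $E\le S$ consist of the functions with support in $D$. An element of $E\cap S_r$ has support in $[-r,r]$, so
\begin{equation}\label{E sparse}
|E\cap S_r|\le k(r).
\end{equation}

\paragraph{An amalgam.}
Let $H$ act on $H\cup\{\infty\}$ by left multiplication, fixing $\infty$. Inside $\widehat H=\FSym(H\cup\{\infty\})\rtimes H$ consider
\[
A=\FSym(H)\rtimes H,\qquad P=\FSym(E\cup\{\infty\})\rtimes E,
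\]
and the transposition $a=(1\ \infty)\in P\setminus A$. Note that $H\cap P=E$. Put
\[
\Gamma_0=A*_{A\cap P}P .
\]
The group $A$ is generated by the four generators $s$ of $H$ and the transpositions $(1\ s)$. Together with $a$ they generate $\Gamma_0$.

\begin{lemma}\label{L wp}
The word problem of $\Gamma_0$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
A word of length $m$ can be evaluated in $\widehat H$ in polynomial time. Its permutation part moves $O(m)$ points, and each element of $H$ that arises is described by $O(m)$ dyadic numbers of $O(m)$ bits. By the assumption on $D$, membership of the value in $A$ and in $P$ can also be tested in polynomial time.

Now cut the given word into single letters. Merge two neighbouring factors whenever both have their value in $A$ or both have it in $P$. The value of each factor in $\Gamma_0$ always lies in $A$ or $P$, so it can be computed in $\widehat H$. If one factor remains, test whether it is trivial. Otherwise the factors alternate between $A\setminus P$ and $P\setminus A$, and the word is nontrivial.
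\end{proof}

\paragraph{Involutions.}
By Theorem~\ref{T BORS}, $\Gamma_0$ lies in a finitely presented group $\Gamma_1$ with a polynomial isoperimetric function. We include the generators of $\Gamma_0$ among those of $\Gamma_1$. Every permutation is a product of two involutions, since every finite or infinite cycle is a product of two reflections. Through its regular representation, $\Gamma_1$ thus lies in a group $\Gamma$ generated by a finite set $X_0\supseteq\{\sigma_0,\sigma_1,\tau,a\}$ of involutions.

Spell each generator of $\Gamma_1$ by a word over $X_0$, and its inverse by the reversed word. For $\sigma_0,\sigma_1,\tau,a$ use the letter itself. A \emph{$\Gamma_0$-word} is a spelled product of generators of $\Gamma_0$ and their inverses, and \emph{$A$-words} are defined likewise. Let $\calS$ be the finite set of spelled relators of $\Gamma_1$ and their reversals.

\paragraph{Lamps and rules.}
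Let $\Omega=\Gamma/A$, and let $G=\bbF_2[\Omega]\rtimes\Gamma$. Its elements have a \emph{lamp part} in $\bbF_2[\Omega]$ and a \emph{$\Gamma$-part}. Write $\one_\omega$ for the basis vector of $\omega\in\Omega$, and put $c=\one_A$ and $b=aca=\one_{aA}$.

The alphabet $X$ contains $X_0\cup\{b,c\}$, and we have the rule $ac\leftrightarrow ba$. Further letters and rules come from the following finitely many pairs $(w,p)$, whose two members commute in $G$:
\begin{itemize}
\item $w\in\calS$ and $p\in X_0\cup\{c\}$;
\item $w$ spells a generator of $A$ or its inverse, and $p=c$.
\end{itemize}
For such a pair with $w=p_1\cdots p_m$ put $q_0=q_m=p$. Add new letters $q_1,\dots,q_{m-1}$ and the rules $p_jq_j\leftrightarrow q_{j-1}p_j$ for $j\in[1,m]$. They rewrite $wp$ into $pw$. Interpreting each $q_j$ as the appropriate conjugate of $p$ makes $G$ a model.

\begin{lemma}\label{L derive}
The following take polynomially many rewriting steps.
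\begin{enumerate}
\item Rewriting $\rho p$ into $p\rho$, for a $\Gamma_0$-word $\rho$ with value $1$ and $p\in X_0\cup\{c\}$.
\item Rewriting $uc\rev u$ into $vc\rev v$, for $\Gamma_0$-words $u,v$ and an $A$-word $w$ with $[u]=[vw]$. Here the polynomial is in $|uvw|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent(1)\quad It suffices to rewrite $\rho p\rev\rho$ into $p$. The word $\rho$ can be erased by polynomially many insertions and deletions of squares and of words from $\calS$. We perform each of them in $\rho$ and $\rev\rho$ together. For $w\in\calS$ this means passing between $\rho_1w\rho_2\,p\,\rev{\rho_2}\rev w\rev{\rho_1}$ and $\rho_1\rho_2\,p\,\rev{\rho_2}\rev{\rho_1}$. To do so, move $w$ across $\rho_2p\rev{\rho_2}$ letter by letter and cancel it against $\rev w$.

\noindent(2)\quad Put $\rho=\rev w\rev vu$. Inserting squares turns $uc\rev u$ into $vw\rho\,c\,\rev\rho\rev w\rev v$. Point (1) leads to $vwc\rev w\rev v$, and the rules for the generators of $A$ lead to $vc\rev v$.
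\end{proof}

Let $\Sigma$, $R$ and $Y$ be obtained from these rules as in \S\,\ref{S rewriting}. We define
\[
Q=\{\emp,\ \sigma_0\sigma_0,\ \sigma_1\sigma_1,\ \tau\tau,\ bb,\ b\},\qquad
K=Y\,c\#\,(Q\#)^*\,Y,\qquad L=\Sigma^*\setminus K .
\]
The factors delimited by $\#$ are called \emph{blocks}. We have $Q\setminus R=\{b\}$ and $c\notin R$. Thus $Y\subseteq L$, and clearly $YKY\subseteq K$.

\subsection{Upper Bound}\label{S inter upper}

\begin{lemma}\label{L promise}
$\nc(Y,K)(n)\le\nc(L)(n)\le\nc(Y,K)(n)+O(\log n)$.
\end{lemma}

\begin{proof}
The first inequality is clear. A word outside $Y\cup K$ has one of three defects.
\begin{itemize}
\item It is not in $((R\cup\{b,c\})\#)^*$. Then its last letter is not $\#$, or it has four consecutive letters other than $\#$, or it has an illegal block of length at most three.
\item It has two blocks $c$.
\item It has a block $b$ that is reached, from the start of the word or from the end of a block in $R\setminus Q$, without passing a letter $c$.
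\end{itemize}
Indeed, without these defects every block $b$ lies in the run of $Q$-blocks following the unique block $c$. No word of $K$ has any of the defects. Each defect is certified by naming $O(1)$ positions and their letters, after which each player checks that certain letters are absent from certain intervals.
\end{proof}

\begin{lemma}\label{L difference}
Consider an input with word $y_1\,c\#\,z\,y_2$, where $y_1,y_2\in Y$ and $z\in(Q\#)^*$, and where Alice holds at most $m$ letters of $z$. Let $\gamma$ be the $\Gamma$-part of her value on $y_1$. Then the two players' values in $G$ have the same $\Gamma$-part, which lies in $\gamma S$ if $y_2=\emp$. Their lamp parts differ by $\one_{\gamma A}$ plus a sum of vectors $\one_{\gamma saA}$ with $s\in S_m$.
\end{lemma}

\begin{proof}
Read the blocks from left to right. By Lemma~\ref{L model}, a block in $R$ multiplies both values on the right by the same element. This keeps the $\Gamma$-parts equal and leaves the difference of the lamp parts unchanged. A block of $z$ changes the $\Gamma$-part only if it is $\sigma_0\sigma_0$, $\sigma_1\sigma_1$ or $\tau\tau$ and each player holds one letter. So within $z$ the $\Gamma$-part is $\gamma s$ with $s\in S_m$. The block $c$ adds $\one_{\gamma A}$ to one lamp part, and a block $b$ adds $\one_{\gamma saA}$.
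\end{proof}

Call a colouring $\chi$ of $\Omega$ \emph{good for} $\gamma\in\Gamma$ if $\chi(\gamma A)\ne\chi(\gamma saA)$ for all $s\in S_r$.

\begin{lemma}\label{L colour}
There is a random colouring of $\Omega$ with at most $8k(r)$ colours that is good for each fixed $\gamma$ with probability at least $\frac12$.
\end{lemma}

\begin{proof}
The set $\Omega$ is a disjoint union of translates of $\Gamma_0/A$, and the points relevant to $\gamma$ lie in a single translate. So it suffices to colour $\Gamma_0/A$ and to consider $\gamma\in\Gamma_0$. Root the Bass--Serre tree at $A$. A vertex $gA$ at depth $2h$ receives the colour $(h\bmod2,\,t)$, where $t\in[1,2k(2r)]$ is uniform and independent.

The vertices $\gamma A$ and $\gamma saA$ are distinct neighbours of $\gamma sP$. If $\gamma sP$ is a child of $\gamma A$, their colours differ in the first entry. The elements $s\in S$ for which $\gamma sP$ is the parent of $\gamma A$ lie in one left coset of $S\cap P=E$. By~\eqref{E sparse} at most $k(2r)$ of them are in $S_r$. A union bound on the second entry concludes.
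\end{proof}

\begin{proof}[Proof of Point (1) of Theorem~\ref{T inter}]
By Lemma~\ref{L promise} it suffices to separate $Y$ from $K$. Say that a tuple of colourings \emph{suits} Alice's tuple $x$ if, for each of the at most $n+1$ prefixes of her word, one of the colourings is good for the $\Gamma$-part of its value. A tuple of $\lceil\log(n+1)\rceil+1$ independent colourings suits a given $x$ with probability at least $\frac12$. There are $2^{O(n)}$ tuples $x$. As in Newman's argument~\cite{New91}, some fixed list of $O(n)$ tuples of colourings therefore contains a suitable one for every $x$.

The certificate has two parts.
\begin{itemize}
\item It names $O(n/r+1)$ occurrences of $\#$ that cut the word into pieces in which each player has at most $r$ letters. For each cut it gives one bit. Each player computes his or her value $(\lambda,g)\in G$ on the prefix up to the cut, and checks that this bit is the coefficient of $\one_{gA}$ in $\lambda$.
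\item It names a tuple from the list, which Alice checks to suit $x$. For each colouring in the tuple and each colour it gives one bit. Each player checks that this is the parity of the number of lit lamps of that colour in his or her total value.
\end{itemize}
The length is $O((k(r)+n/r)\log n)$. By Lemma~\ref{L model} every $Y$-input has an accepted certificate.

Consider a $K$-input, written as in Lemma~\ref{L difference}. Suppose that the prefix up to some cut is $y_1c\#z'$ for a prefix $z'$ of $z$. At this cut $gA=\gamma A$. Since $\gamma saA\ne\gamma A$ for all $s\in S$, the players obtain different bits. Otherwise $z$ lies within one piece, and we may take $m=r$. One of the named colourings $\chi$ is good for $\gamma$, and the players' parities for the colour $\chi(\gamma A)$ differ. So no certificate is accepted.
\end{proof}

\subsection{Lower Bound}\label{S inter lower}

We prove Point (2) of Theorem~\ref{T inter}. Fix $r\ge4$ and put $k=k(r)$. A quantity is \emph{small}, and a word is \emph{short}, if it or its length is bounded by a fixed power of $\log r$.

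\paragraph{A walk through $k$ elements of $E$.}
Let $d_1<\dots<d_q$ be the elements of $D\cap[1,r]$, so that $k=2^q$ and $d_j\le r/2^{q-j}$. The cyclic reflected Gray code runs through all $k$ functions supported on these points and ends at the identity. It flips the value at $d_j$ at most $2^{q-j+1}$ times. One flip is spelled by $(\sigma_1\sigma_0)^{d_j}\tau(\sigma_0\sigma_1)^{d_j}$. We obtain a word $p_1\cdots p_N$ over $\{\sigma_0,\sigma_1,\tau\}$ with $N=O(r\log r)$.

Let $h_j\in H$ be the value of its prefix of length $j$. There are indices $j_1<\dots<j_k=N$ for which the elements $f_t=h_{j_t}$ are distinct members of $E$, and $h_0=h_N=1$. Using $\delta$, an integer translation of size $O(r)$ has length $O(\log r)$ in $H$. Each $h_j$ consists of an isometry of $\bbZ$ that moves $0$ by $O(r)$ and a function supported on at most $q$ points of $[1,r]$. So $h_j$ has a short $A$-word $\bfh_j$. We take $\bfh_0=\bfh_N=\emp$.

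The short word $\bfg_t=\bfh_{j_t}a\,\rev{\bfh_{j_t}}$ represents the transposition $g_t=(f_t\ \infty)\in P$. For $i\ne t$ we have, in $P$,
\begin{equation}\label{E clique}
g_if_ta=g_ig_tf_t=g_t\cdot(f_i\ f_t)\,f_t .
\end{equation}
The element $(f_i\ f_t)f_t$ has a short $A$-word. Indeed, $(f_i\ f_t)$ is a product of a small number of transpositions $h(1\ s)h^{-1}$, taken along a short path from $f_i$ to $f_t$ in the Cayley graph of $H$.

\paragraph{Templates.}
Let $\mu$ be a sufficiently large small number. For $v\in\{0,1\}^k$ and $i\in[1,k]$ we define a template
\[
W(v,i)=V_0\,U_1V_1\,\cdots\,U_NV_N\,U_{N+1}
\]
made of segments of $\mu$ cells, each padded on the right with blanks. The segment $V_0$ holds $\bfg_i$, the segment $U_{N+1}$ holds $\rev{\bfg_i}$, and $V_1,\dots,V_N$ are blank. For $j\in[1,N]$ the segment $U_j$ begins with $p_jz_j$, where
\[
z_j=\begin{cases}
c&\text{if $j=j_i$ and $v_i=1$,}\\
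b&\text{if $j=j_t$ and $v_t=1$ for some $t\ne i$,}\\
\square&\text{otherwise.}
\end{cases}
\]
The associated tuples have length $\ell=4(N+1)\mu$, so $\ell/r$ is small.

\begin{lemma}\label{L forbidden}
If $i$ is the first index at which $v$ and $v'$ differ, then $\bigl(x(W(v,i)),\,y(W(v',i))\bigr)$ is a $K$-input.
\end{lemma}

\begin{proof}
Each cell yields one block. Before the cell of $z_{j_i}$ the templates agree, so these blocks are in $R$. That cell yields $c$. The later cells up to the end of $V_N$ yield blocks in $Q$, and those of $U_{N+1}$ yield blocks in $R$.
\end{proof}

\begin{lemma}\label{L base}
For each $v$ there is a template $W(v)$ that can be reached from every $W(v,i)$ by a small number of moves.
\end{lemma}

\begin{proof}
Put $u_j=\bfg_i\bfh_j$ and $\rho_j=\bfh_{j-1}p_j\rev{\bfh_j}$. The word $\rho_j$ has value $1$ and does not depend on $i$. We work in two rounds. Each round applies Point (2) of Lemma~\ref{L moves} to disjoint pairs of segments simultaneously.

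In the first round, for each $j\in[1,N]$ we insert $\rev{u_j}u_j$ into $U_jV_j$, so that $U_j$ spells $p_jz_j\rev{u_j}$ and $V_j$ spells $u_j$.

In the second round we erase $V_NU_{N+1}$, which spells $\bfg_i\rev{\bfg_i}$. For $j\in[1,N]$ the factor $V_{j-1}U_j$ spells $u_{j-1}p_jz_j\rev{u_j}$, which we rewrite into
\[
(\bfg_i\,\rho_j\,\rev{\bfg_i})\,(u_j\,z_j\,\rev{u_j}).
\]
By Point (1) of Lemma~\ref{L derive} the first bracket becomes $\rho_j$. If $z_j$ is blank, the second bracket cancels. Otherwise $j=j_t$ with $v_t=1$, and we claim that it becomes $\bfg_tc\,\rev{\bfg_t}$. For $t=i$ this is Point (2) of Lemma~\ref{L derive} with $w=\bfh_j$. For $t\ne i$ we first rewrite $b$ into $aca$, and then use the same point with~\eqref{E clique}.

All words involved are short, so the number of steps and the intermediate lengths are small. We choose $\mu$ above these bounds. The resulting words do not depend on $i$, and we place each at the left end of its pair of segments.
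\end{proof}

\begin{proof}[Proof of Point (2) of Theorem~\ref{T inter}]
By Lemma~\ref{L base} and Point (1) of Lemma~\ref{L moves} there are tours $(v,i)$ in $\calG_\ell(Y)$, of a common small length $T$, that start with the edge $(x(W(v)),y(W(v)))$ and contain the edge $(x(W(v,i)),y(W(v,i)))$. We apply Lemma~\ref{L swap} with $V=\{0,1\}^k$ and $J=[1,k]$.

Consider a rectangle without $K$-inputs, and let $U$ be the set of vectors it saturates. Call $i$ \emph{bad} for $v$ if the rectangle does not contain the whole tour $(v,i)$. Each $v\in U$ has fewer than $k/4$ bad indices.

Call $u\in\{0,1\}^{i-1}$ \emph{branching} if both $u0$ and $u1$ extend to members of $U$. By Lemma~\ref{L forbidden}, for one of these two extensions the index $i$ is bad for all members of $U$ that extend it. Fix such a side for every branching $u$. A member of $U$ is determined by the set of indices at which it takes the fixed side of a branching prefix, and all these indices are bad for it. Hence
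\[
|U|\le\sum_{j\le k/4}\binom kj\le2^{5k/6},
\]
since the binary entropy of $\frac14$ is below $\frac56$.

Lemma~\ref{L swap} with $\rho=2^{-k/6}$ and $m=8Tk$ gives $\nc(Y,K)(8Tk\ell)\ge k/6-1$. As $8T\ell/r$ is small, Lemma~\ref{L promise} completes the proof.
\end{proof}

\section{Conclusion}\label{S Conclusion}

A regular language has linear nondeterministic communication complexity exactly when some $e$-balanced word violates $e\le e\,\eta(z)\,e$. Every other regular language admits certificates that are shorter by a polynomial factor. Among these languages, the exponents in $(0,\frac12)$ are precisely the limit computable reals, so there is no classification by finitely many growth rates. Both lower bounds come from one pigeonhole argument on idempotent slots.

Our gap depends on the language, and we do not know whether it has to. In particular we leave open whether exponents in $(\frac12,1)$ occur, and whether they can approach $1$. We also leave open whether the polylogarithmic factors in Corollary~\ref{C exponents} can be removed. Finally, the groups $G_e$ may be infinite, and we make no claim that our criterion is effective.

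\end{document}
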